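\documentclass[12pt,reqno]{amsart}
\usepackage[left=2cm,right=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defini}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rom}{\rho_-}
\newcommand{\rop}{\rho_+}
\newcommand{\ros}{\rho_\sharp}
\newcommand{\rob}{\hat\rho_-}
\newcommand{\rot}{\hat\rho_+}
\newcommand{\ov}{\overline}
\newcommand{\pt}{\partial}
\newcommand{\vhi}{\varphi}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\PSI}{\boldsymbol{\Psi}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[A free boundary corrosion model]{A one dimensional free boundary corrosion model with Signorini conditions.\\ A short proof of existence}
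\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a reduced model for the oxide layer on a corroding steel canister. It is a heat equation on an interval, with a kinetic law at the moving end and a two-sided Signorini condition at the fixed end. Merlet, Venel and Zurek proved with optimal transport that it has a weak solution up to the possible disappearance of the layer. We give a short and self-contained proof of their theorem. At each time step the interface is moved explicitly, and a Dirichlet energy with a boundary potential is then minimized with an $L^2$ penalty. A truncation and one comparison of energies give all the estimates. The limit is a strong solution, and $H^1$ initial data are allowed.
\end{abstract}

\maketitle
\tableofcontents

\subsection*{Index of Notation}
\begin{center}
\begin{tabular}{ll}
$K$, $I$ & The intervals $[\rom,\rop]$ and $[\rob,\rot]$, see~\eqref{P.bord} and~\eqref{defI}.\\
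$D_T$, $M$ & Space-time domain and total mass, see~\eqref{defDM}.\\
$f$, $\theta$, $\PSI$ & Gibbs energy and related quantities, see~\eqref{deff} and~\eqref{defPsi}.\\
$V$, $G$, $\E$ & Interface velocity, boundary potential and Dirichlet energy, see~\eqref{defVGE}.\\
$c$, $\Gamma$, $\A$ & Bounds on $V$ and $G'$ and set of discrete states, see Section~\ref{sec.step}.\\
$X^n$, $u^n$, $h^n$ & Discrete interface, density and time derivative, see Subsection~\ref{subsec.scheme}.
\end{tabular}
\end{center}

\section{Introduction}

The Diffusion Poisson Coupled Model of Bataillon \textit{et al.}~\cite{BBC10} describes the oxide layer that forms on steel canisters in a repository of nuclear waste. It couples drift-diffusion equations with a Poisson equation on an interval whose ends move. Its analysis has proceeded through simplified versions. In~\cite{CCMRV22} the interfaces are fixed. In~\cite{CCD25} a single species is kept, both interfaces move, and a weak solution is obtained as the limit of a finite volume scheme, under a Robin condition on the side of the aqueous solution.

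We are concerned with the version introduced by Merlet, Venel and Zurek~\cite{MVZ22}, in which the exchanges with the solution obey a nonsmooth condition of Signorini type. Building on~\cite{JKO98,PP10}, they construct a maximal weak solution by a minimizing movement scheme for the Gibbs energy. Their proof uses a Wasserstein distance between measures of different masses, a penalization of the boundary flux, Lipschitz bounds that degenerate with the time step, and a mollification tuned to these bounds. We know of no other proof of their theorem. Our aim is to give one that needs only the direct method, Ascoli's theorem and elementary properties of Sobolev functions.

The closest methods come from one-phase problems with a kinetic law and a Robin condition at the fixed end, which model swelling and diffusion into rubber~\cite{KM20,KAM21,KAM22}. In~\cite{KAM21}, Kumazaki, Aiki and Muntean substitute the kinetic law into the flux condition and work with a Dirichlet energy plus a boundary potential. We use the same two devices. They then map the problem to a fixed interval, apply the theory of time-dependent subdifferentials, and conclude by fixed point arguments and a continuation in time. We replace these steps by a time discretization in the physical domain, which needs neither a monotone interface nor a convex potential. The discretization is of the classical type of Rothe~\cite{Ro30} and De Giorgi~\cite{DG93}; for prescribed variable domains, see Gianazza and Savar\'e~\cite{GS96}. Treating a Signorini condition as a convex constraint in an $L^2$ gradient flow is also classical~\cite{Br72}. No result of these papers is used in the proof.

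\subsection{The reduced model}

The parameters are $\rop\ge\rom>0$, $\ros>0$ and $\lambda>0$. At time $t$ the oxide occupies $[0,X(t)]$, and the density of oxygen $\rho(\cdot,t)$ vanishes beyond $X(t)$. The equations are
\begin{subequations}\label{P}
\begin{align}
\label{P.a}&\pt_t\rho=\pt_x^2\rho\qquad\text{for }0<x<X(t),\\
\label{P.b}&\pt_x\rho(X(t),t)+\dot X(t)\,\rho(X(t),t)=0,\\
\label{P.c}&\lambda\dot X(t)=\rho(X(t),t)-\ros,\\
\label{P.d}&X(0)=X^0,\qquad\rho(\cdot,0)=\rho^0,
\end{align}
\end{subequations}
and the condition at the fixed interface is
\be\label{P.bord}
\rho(0,t)\in K:=[\rom,\rop],\qquad\pt_x\rho(0,t)\,\big(\rho(0,t)-k\big)\ge0\quad\text{for every }k\in K.
\ee
Thus $\pt_x\rho(0,t)>0$ forces $\rho(0,t)=\rop$, and $\pt_x\rho(0,t)<0$ forces $\rho(0,t)=\rom$. We write
\be\label{defDM}
D_T:=\{(x,t):0<t<T,\ 0<x<X(t)\},\qquad M(t):=\int_0^{X(t)}\rho(x,t)\,dx.
\ee

\subsection{The Gibbs free energy}

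Set
\be\label{deff}
\beta:=-\tfrac12\log(\rom\rop),\qquad\theta:=\tfrac12\log(\rop/\rom)\ge0,\qquad f(r):=r(\log r+\beta-1).
\ee
Then $f'(\rho_\pm)=\pm\theta$, $f''(r)=1/r$ and $f(r)-rf'(r)=-r$. The Gibbs energy is
\be\label{defPsi}
\PSI(\rho,X):=\int_0^Xf(\rho(x))\,dx+\ros X.
\ee
It is computed in~\cite{MVZ22} that, along a smooth solution, $\psi(t):=\PSI(\rho(t),X(t))$ satisfies
\be\label{dissip}
\dot\psi(t)=-\int_0^{X(t)}\frac{(\pt_x\rho)^2}{\rho}\,dx-\theta\,|\pt_x\rho(0,t)|-\lambda\dot X(t)^2.
\ee
The functional $\PSI$ plays no part in our construction. We check~\eqref{dissip} at the end.

\subsection{Weak solutions and main result}

We recall the notion of solution of~\cite[Definition~1.1]{MVZ22}. A prime denotes the absolutely continuous part of the derivative in $x$.

\begin{defini}\label{def.weak}
Let $\ov T\in(0,+\infty]$. A pair $(\rho,X)$ is a weak solution of~\eqref{P}--\eqref{P.bord} on $(0,\ov T)$ if it has the following properties.
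\begin{enumerate}[(a)]
\item $X:[0,\ov T)\to(0,+\infty)$ is Lipschitz continuous, with $X(0)=X^0$.
\item $\rho\in L^\infty(\R_+\times(0,\ov T))$ is nonnegative, its support is the closure of $D_{\ov T}$, and $\rho'\in L^2(D_T)$ for all $T<\ov T$.
\item $M\in BV_{\rm loc}([0,\ov T))$.
\item For every $\vhi\in\Co_c^\infty(\R_+\times[0,\ov T))$,\footnote{Here $\dot M$ is the derivative of $M$ extended by the initial mass $\int\rho^0$ for $t\le0$. This is the only extension compatible with~\eqref{weak}, as one sees by taking $\vhi$ independent of $x$ on the support of $\rho$.}
\be\label{weak}
\iint_{D_{\ov T}}\big(-\rho\,\pt_t\vhi+\rho'\vhi'\big)\,dx\,dt-\int_0^{X^0}\rho^0\,\vhi(\cdot,0)\,dx-\langle\dot M,\vhi(0,\cdot)\rangle=0.
\ee
\item Equation~\eqref{P.c} holds for almost every $t\in(0,\ov T)$.
\item $\rho(0,t)\in K$ for almost every $t\in(0,\ov T)$.
\item Let $0<T<\ov T$ and $0<X_*\le\min_{[0,T]}X$. Let $\chi:\R_+\to[0,1]$ be smooth, equal to $1$ on $[0,X_*/2)$ and supported in $[0,3X_*/4)$. Set $w:=\chi\rho$ and $g:=-\chi''\rho-2\chi'\rho'$. For all $\phi\in\Co_c^\infty([0,T),\R_+)$ and all $\eta\in\Co^\infty(\R_+\times[0,T))$ with $\eta(0,\cdot)$ valued in $K$,\footnote{In~\cite{MVZ22}, $\eta$ is also asked to have compact support. We drop this restriction, which can only strengthen~(g).}
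\begin{multline}\label{VI}
\int_0^T\!\!\int_0^{X_*}\Big[-\dot\phi\,\Big(\frac{w^2}2-\eta w\Big)+\phi\,w\,\pt_t\eta+\phi\,w'(w-\eta)'\Big]\,dx\,dt\\
\le\phi(0)\int_0^{X_*}\Big(\frac{w^2}2-\eta w\Big)(x,0)\,dx+\int_0^T\!\!\int_0^{X_*}\phi\,g\,(w-\eta)\,dx\,dt.
\end{multline}
\end{enumerate}
\end{defini}

For Lipschitz initial data, the existence statement and points (a)--(c) below are~\cite[Theorem~1.2]{MVZ22}. Point~(d) and the extension to $H^1$ data come with our proof.

\begin{theo}\label{th.main}
Assume the following.
\begin{itemize}
\item[(H1)] $\rop\ge\rom>0$, $\ros>0$ and $\lambda>0$.
\item[(H2)] $X^0>0$. The function $\rho^0$ is continuous and positive on $[0,X^0]$, belongs to $H^1(0,X^0)$, vanishes on $(X^0,+\infty)$ and satisfies $\rho^0(0)\in K$.
\end{itemize}
Then~\eqref{P}--\eqref{P.bord} has a weak solution $(\rho,X)$ on $(0,\ov T)$ for some $\ov T\in(0,+\infty]$, with the following properties.
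\begin{enumerate}[(a)]
\item Either $\ov T=+\infty$, or $X(t)\to0$ as $t\uparrow\ov T$.
\item In $D_{\ov T}$, the density $\rho$ takes its values in $I:=[\rob,\rot]$, where
\be\label{defI}
\rob:=\min\Big\{\min_{[0,X^0]}\rho^0,\ros,\rop\Big\}>0,\qquad\rot:=\max\Big\{\max_{[0,X^0]}\rho^0,\ros,\rom\Big\}.
\ee
\item $\PSI(\rho(t),X(t))\le\PSI(\rho^0,X^0)$ for $0\le t<\ov T$.
\item For every $T<\ov T$, we have $X\in\Co^1([0,T])$, $\rho\in H^1(D_T)\cap\Co(\ov{D_T})$, $\pt_x^2\rho\in L^2(D_T)$ and $M,\psi\in H^1(0,T)$. The relations~\eqref{P}, \eqref{P.bord} and~\eqref{dissip} hold almost everywhere.
\end{enumerate}
\end{theo}

\subsection{About the proof}

For $r\in\R$, $X>0$ and $u\in H^1(0,X)$, define
\be\label{defVGE}
V(r):=\frac{r-\ros}\lambda,\qquad G(r):=\int_{\ros}^r|s|\,V(s)\,ds,\qquad\E(u,X):=\frac12\int_0^X(u')^2\,dx+G(u(X)).
\ee
For positive densities, conditions~\eqref{P.b} and~\eqref{P.c} read
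\[
\pt_x\rho=-G'(\rho)\quad\text{and}\quad\dot X=V(\rho)\qquad\text{at }x=X(t).
\]
The first relation no longer involves $\dot X$. It is the natural boundary condition of $\E(\cdot,X)$ at $X$, and~\eqref{P.bord} is the natural condition at $0$ under the constraint $u(0)\in K$. So in each time step we first move $X$ by the explicit Euler method, and then take one implicit step of the $L^2$ gradient flow of $\E(\cdot,X)$.

We extend the density beyond the interface \emph{by its boundary value}, and not by zero. With this choice, advancing the interface leaves $\E$ unchanged, and moving it back by a length $\ell$ costs at most $C\ell$ (Lemma~\ref{lem.move}). The energy therefore grows at most linearly in time, and the discrete versions of $\pt_t\rho=\pt_x^2\rho$ are bounded in $L^2$. This controls the flux $\pt_x\rho(0,\cdot)$ in $L^2$, so that~\eqref{P.bord} passes to the limit as the product of a weakly convergent and a uniformly convergent factor.

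Section~\ref{sec.step} treats one time step. In Section~\ref{sec.exist} we iterate and let the time step go to $0$.

\subsection{Notation and conventions}

We set $\R_+:=[0,+\infty)$ and write $u(t)$ for $u(\cdot,t)$. Dots denote time derivatives. Functions in $H^1$ of an interval are identified with their continuous representatives, and $\|\cdot\|$ is the norm of $L^2(\R_+)$. From now on (H1) and (H2) are in force.

\section{The optimisation problem for one time step}\label{sec.step}

The function $G$ is of class $\Co^1$ and nonnegative. It decreases on $(-\infty,\ros]$ and increases on $[\ros,+\infty)$. Note that $\ros\in I$, and set
\[
c:=\max_I|V|,\qquad\Gamma:=\max_I|G'|.
\]
Let $\A$ be the set of pairs $(u,X)$ where $X>0$ and $u:\R_+\to I$ is continuous, belongs to $H^1(0,X)$, is constant on $[X,+\infty)$ and satisfies $u(0)\in K$.

\subsection{Moving the interface}

\begin{lem}\label{lem.move}
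If $(v,Y)\in\A$ and $X>0$, then $\E(v,X)\le\E(v,Y)+\frac12\Gamma^2|X-Y|$.
\end{lem}

\begin{proof}
If $X\ge Y$, then $\E(v,X)=\E(v,Y)$, because $v$ is constant on $[Y,X]$. If $X<Y$, completing the square gives
\[
\E(v,Y)-\E(v,X)=\int_X^Y\Big(\frac{(v')^2}2+G'(v)\,v'\Big)\,dx\ge-\frac{\Gamma^2}2(Y-X).\qedhere
\]
\end{proof}

\subsection{Existence of a minimizer and its properties}

\begin{prop}\label{prop.step}
Let $(v,Y)\in\A$, $X>0$ and $\tau>0$. There exists $u$ with $(u,X)\in\A$ and $u\in H^2(0,X)$ such that, setting $h:=\tau^{-1}(u-v)\mathbf 1_{(0,X)}$,
\be\label{EL}
u''=h\ \text{ on }(0,X),\qquad u'(X)=-G'(u(X)),\qquad u'(0)\,(u(0)-k)\ge0\ \text{ for }k\in K,
\ee
and
\be\label{onestep}
\E(u,X)+\frac\tau2\|h\|^2\le\E(v,Y)+\frac{\Gamma^2}2|X-Y|.
\ee
\end{prop}

\begin{proof}
\textit{Step 1. A minimizer with values in $I$.} We minimize
\[
\J(u):=\frac1{2\tau}\int_0^X(u-v)^2\,dx+\E(u,X)\qquad\text{over }\{u\in H^1(0,X):u(0)\in K\}.
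\]
Point values are weakly continuous on $H^1(0,X)$ and $G\ge0$. Hence the constraint is weakly closed, and $\J$ is coercive and weakly lower semicontinuous. So there is a minimizer $u$.

Let $P$ be the projection of $\R$ onto $I$. For every $r\in\R$ and $a\in I$, the number $P(r)$ lies between $r$ and $a$. Taking for $a$ the values $v(0)$, $v(x)$ and $\ros$ in turn, we get
\[
P(u(0))\in K,\qquad|P(u)-v|\le|u-v|,\qquad G(P(u(X)))\le G(u(X)).
\]
Since also $|P(u)'|\le|u'|$, the function $P(u)$ is again a minimizer. We rename it $u$ and extend it by $u(X)$ on $(X,+\infty)$. Then $(u,X)\in\A$.

\smallskip\noindent
\textit{Step 2. Proof of~\eqref{onestep}.} The restriction of $v$ to $(0,X)$ is a competitor, so $\J(u)\le\J(v)=\E(v,X)$. Now apply Lemma~\ref{lem.move}.

\smallskip\noindent
\textit{Step 3. Proof of~\eqref{EL}.} Let $\zeta\in H^1(0,X)$ with $u(0)+\zeta(0)\in K$. Then $u+\varepsilon\zeta$ is a competitor for $0\le\varepsilon\le1$, and therefore
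\[
\int_0^X(h\,\zeta+u'\zeta')\,dx+G'(u(X))\,\zeta(X)\ge0.
\]
Taking $\pm\zeta\in\Co_c^\infty(0,X)$ shows that $u''=h$. After an integration by parts, what remains is
\[
\big[u'(X)+G'(u(X))\big]\,\zeta(X)-u'(0)\,\zeta(0)\ge0.
\]
Here $\zeta(X)$ is any real number and $\zeta(0)=k-u(0)$ with any $k\in K$. This gives both boundary conditions.
\end{proof}

\section{Existence of weak solutions}\label{sec.exist}

\subsection{Definition of the scheme}\label{subsec.scheme}

Let $0<\tau\le\min(1,X^0)$ and $u^0(x):=\rho^0(\min(x,X^0))$, so that $(u^0,X^0)\in\A$. For $n\ge1$, we set
\be\label{scheme}
X^n:=\max\big\{X^{n-1}+\tau V\big(u^{n-1}(X^{n-1})\big),\ \tau\big\},
\ee
and we let $(u^n,h^n)$ be a pair $(u,h)$ given by Proposition~\ref{prop.step} for $(v,Y)=(u^{n-1},X^{n-1})$ and $X=X^n$. The lower cut-off in~\eqref{scheme} only serves to define the scheme for all $n$.

We denote by $\tilde u_\tau$ and $\tilde X_\tau$ the continuous, piecewise affine functions of time that equal $u^n$ and $X^n$ at $t=n\tau$. We also set
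\[
(u_\tau,X_\tau,h_\tau)(t):=(u^n,X^n,h^n)\qquad\text{for }(n-1)\tau<t\le n\tau,\ n\ge1.
\]

\subsection{Uniform estimates}

Since $X^{n-1}\ge\tau$ and $u^{n-1}$ takes its values in $I$, formula~\eqref{scheme} gives
\be\label{LipX}
|X^n-X^{n-1}|\le c\tau\qquad\text{for }n\ge1.
\ee

\begin{prop}\label{prop.est}
Let $T>0$, $N:=\lceil T/\tau\rceil$ and $A:=\big(2\E(u^0,X^0)+\Gamma^2c\,(T+1)\big)^{1/2}$.
\begin{enumerate}[(a)]
\item For $0\le n\le N$,
\[
\|(u^n)'\|^2+\sum_{j=1}^n\tau\|h^j\|^2\le A^2.
\]
\item Suppose that $X^n\ge\delta>0$ for $0\le n\le N$. Then there is a constant $C$, depending only on $A$, $c$, $T$ and $\delta$, such that
\[
|u^n(x)-u^m(y)|\le C\big(|x-y|^{1/2}+|n\tau-m\tau|^{1/4}\big)\qquad\text{for }x,y\ge0,\ 0\le m,n\le N.
\]
\end{enumerate}
\end{prop}

\begin{proof}
\textit{(a)} Sum~\eqref{onestep} over the first $n$ steps, and use~\eqref{LipX}, $N\tau\le T+1$ and $G\ge0$.

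\smallskip\noindent
\textit{(b)} By (a), $|u^n(x)-u^n(y)|\le A|x-y|^{1/2}$. It remains to bound $d:=u^n-u^m$ for $m<n$. Set $s:=(n-m)\tau\le T+1$ and $Y:=\min_{m\le j\le n}X^j\ge\delta$. On $(0,Y)$ we have $d=\sum_{j=m+1}^n\tau h^j$. So (a) and the Cauchy--Schwarz inequality give
\[
\|d\|_{L^2(0,Y)}\le A\sqrt s,\qquad\|d'\|\le2A.
\]
Integrating $(d^2)'$ from a point where $d^2$ equals its mean over $(0,Y)$, we obtain
\[
\max_{[0,Y]}d^2\le\frac1Y\|d\|_{L^2(0,Y)}^2+2\|d\|_{L^2(0,Y)}\|d'\|\le\frac{A^2s}\delta+4A^2\sqrt s.
\]
By~\eqref{LipX}, $d$ is constant on $[Y+cs,+\infty)$, so $|d(x)-d(Y)|\le2A\sqrt{cs}$ for $x\ge Y$. Altogether $|d|\le Cs^{1/4}$ on $\R_+$.
\end{proof}

\subsection{Compactness}

\begin{prop}\label{prop.comp}
There exist a sequence $\tau\downarrow0$, a time $\ov T\in(0,+\infty]$ and functions $X$, $u$, $h$ with the following properties.
\begin{enumerate}[(a)]
\item $X:[0,\ov T)\to(0,+\infty)$ is $c$-Lipschitz and $X(0)=X^0$. If $\ov T<+\infty$, then $X(t)\to0$ as $t\uparrow\ov T$.
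\item $u:\R_+\times[0,\ov T)\to I$ is continuous, $u(\cdot,0)=u^0$, and $u(0,t)\in K$ for $0\le t<\ov T$.
\item For every $T<\ov T$, we have $X_\tau,\tilde X_\tau\to X$ and $u_\tau,\tilde u_\tau\to u$ uniformly for $x\ge0$ and $0<t\le T$. Moreover $h_\tau\rightharpoonup h$ weakly in $L^2(\R_+\times(0,T))$, and $h=0$ almost everywhere outside $D_T$.
\end{enumerate}
\end{prop}

\begin{proof}
By~\eqref{LipX}, the functions $\tilde X_\tau$ are $c$-Lipschitz and $|X_\tau-\tilde X_\tau|\le c\tau$. Along a sequence $\tau\downarrow0$, both therefore converge locally uniformly to a $c$-Lipschitz function $X:\R_+\to\R_+$ with $X(0)=X^0$. Let $\ov T$ be the first zero of $X$, or $+\infty$ if there is none. Then (a) holds.

Fix $T<\ov T$, and set $\delta:=\frac12\min_{[0,T]}X$ and $\Lambda:=X^0+c\,(T+1)$. For small $\tau$,
\be\label{nofloor}
\tau<\delta\le X^n\le\Lambda\qquad\text{for }0\le n\le\lceil T/\tau\rceil.
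\ee
By Proposition~\ref{prop.est}(b), the functions $\tilde u_\tau$ are equicontinuous on $[0,\Lambda]\times[0,T]$, and $|u_\tau-\tilde u_\tau|\le C\tau^{1/4}$. They take their values in $I$ and do not depend on $x$ for $x\ge\Lambda$. By Proposition~\ref{prop.est}(a), $h_\tau$ is bounded in $L^2(\R_+\times(0,T))$. Ascoli's theorem, weak compactness and a diagonal extraction as $T\uparrow\ov T$ yield the convergences in~(c). Point~(b) follows from the uniform convergence. Finally, $h$ vanishes outside $D_T$ because $h_\tau(x,t)=0$ for $x>X_\tau(t)$.
\end{proof}

\subsection{The limit is a strong solution}

We define
\[
\rho(x,t):=u(x,t)\,\mathbf 1_{[0,X(t)]}(x),\qquad b(t):=\rho(X(t),t)\qquad\text{for }x\ge0,\ 0\le t<\ov T.
\]
By Proposition~\ref{prop.comp}, the initial conditions~\eqref{P.d} hold, and $\rho\in\Co(\ov{D_T})$ for $T<\ov T$.

\begin{prop}\label{prop.strong}
Let $T<\ov T$.
\begin{enumerate}[(a)]
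\item $X\in\Co^1([0,T])$ and $\dot X=V(b)$, which is~\eqref{P.c}.
\item $\rho\in H^1(D_T)$ and $\pt_t\rho=\pt_x^2\rho=h$ in $D_T$. For almost every $t\in(0,T)$, we have $\rho(t)\in H^2(0,X(t))$ and~\eqref{P.b} holds.
\item The flux $q(t):=\pt_x\rho(0,t)$ belongs to $L^2(0,T)$, and~\eqref{P.bord} holds for almost every $t\in(0,T)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{(a)} By~\eqref{nofloor}, the cut-off in~\eqref{scheme} is inactive for small $\tau$. So on $((n-1)\tau,n\tau)$ the derivative of $\tilde X_\tau$ equals $V(u^{n-1}(X^{n-1}))$. By Proposition~\ref{prop.comp}(c) and the uniform continuity of $u$ on compact sets, this derivative converges to $V(b)$ uniformly on $(0,T)$. The function $V(b)$ is continuous, and (a) follows.

\smallskip\noindent
\textit{(b)} Likewise $b_\tau(t):=u_\tau(X_\tau(t),t)$ converges to $b(t)$ uniformly. With $\Lambda$ as in~\eqref{nofloor}, set
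\[
p_\tau(x,t):=-G'(b_\tau(t))-\int_x^\Lambda h_\tau(y,t)\,dy,\qquad p(x,t):=-G'(b(t))-\int_x^\Lambda h(y,t)\,dy.
\]
The integral terms are bounded linear functions of $h_\tau$. Hence
\be\label{weakp}
p_\tau\rightharpoonup p\ \text{ in }L^2((0,\Lambda)\times(0,T))\qquad\text{and}\qquad p_\tau(0,\cdot)\rightharpoonup p(0,\cdot)\ \text{ in }L^2(0,T).
\ee
The definition of $h^n$ and the first two relations of~\eqref{EL} say that
\[
\pt_t\tilde u_\tau=h_\tau\quad\text{and}\quad\pt_xu_\tau=p_\tau\qquad\text{on }\{0<x<X_\tau(t)\}.
\]
For small $\tau$, this set contains any given compact subset of $D_T$. Passing to the limit in the sense of distributions, we get $\pt_t\rho=h$ and $\pt_x\rho=p$ in $D_T$. In particular $\rho\in H^1(D_T)$.

For almost every $t$, the function $\rho(t)$ is thus a primitive of $p(t)$ on $(0,X(t))$, and $h(t)$ vanishes on $(X(t),\Lambda)$. The formula for $p$ then shows that $\rho(t)\in H^2(0,X(t))$, that $\pt_x^2\rho=h$, and that
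\[
\pt_x\rho(X(t),t)=-G'(b(t))=-b(t)\,V(b(t))=-b(t)\,\dot X(t),
\]
where we used $b>0$.

\smallskip\noindent
\textit{(c)} We have $q=p(0,\cdot)\in L^2(0,T)$. Let $k\in\{\rom,\rop\}$ and $\phi\in\Co([0,T],\R_+)$. By the last relation of~\eqref{EL},
\[
\int_0^T\phi(t)\,p_\tau(0,t)\,\big(u_\tau(0,t)-k\big)\,dt\ge0.
\]
By~\eqref{weakp} and the uniform convergence of $u_\tau(0,\cdot)$, this inequality passes to the limit. So, for almost every $t$, we have $q(t)(\rho(0,t)-k)\ge0$ for both values of $k$. The expression is affine in $k$, so it is nonnegative for all $k\in K$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}

Propositions~\ref{prop.comp} and~\ref{prop.strong} give points (a), (b), (e), (f) of Definition~\ref{def.weak} and points (a), (b) of the theorem. They also give point~(d) of the theorem, except for the statements on $M$ and $\psi$. What remains consists of the integrations by parts carried out for smooth solutions in~\cite[Section~1]{MVZ22}, which our regularity justifies. Fix $T<\ov T$.

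\smallskip\noindent
\textit{Step 1. Two identities.} Let $H\in H^1(D_T)\cap\Co(\ov{D_T})$. Then the continuous function $t\mapsto\int_0^{X(t)}H\,dx$ belongs to $H^1(0,T)$, and
\be\label{transport}
\frac d{dt}\int_0^{X(t)}H\,dx=\int_0^{X(t)}\pt_tH\,dx+\dot X(t)\,H(X(t),t).
\ee
Indeed, $X$ is positive and of class $\Co^1$ on $[0,T]$, so $\hat H(y,t):=H(yX(t),t)$ belongs to $H^1((0,1)\times(0,T))$. The chain rule gives
\[
\pt_t(X\hat H)=X\,(\pt_tH)(yX,t)+\dot X\,\pt_y(y\hat H),
\]
and~\eqref{transport} follows by integrating in $y$.

Next, by Proposition~\ref{prop.strong}(b), for almost every $t$ and every $\zeta\in H^1(0,X(t))$,
\be\label{ibp}
\int_0^{X(t)}\pt_t\rho\;\zeta\,dx=-\int_0^{X(t)}\rho'\zeta'\,dx-\dot X(t)\,b(t)\,\zeta(X(t))-q(t)\,\zeta(0).
\ee

\smallskip\noindent
\textit{Step 2. The mass and the weak formulation.} Let $\vhi$ be smooth on $\R_+\times[0,T]$. We use~\eqref{transport} with $H=\rho\vhi$ and~\eqref{ibp} with $\zeta=\vhi(t)$. The terms at $X(t)$ cancel, and
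\[
\frac d{dt}\int_0^{X(t)}\rho\,\vhi\,dx=\int_0^{X(t)}(\rho\,\pt_t\vhi-\rho'\vhi')\,dx-q(t)\,\vhi(0,t).
\]
For $\vhi\equiv1$ this gives $\dot M=-q\in L^2(0,T)$, with $M(0)=\int\rho^0$. Hence $M\in H^1(0,T)\subset BV(0,T)$. For $\vhi\in\Co_c^\infty(\R_+\times[0,T))$, integration in time gives~\eqref{weak}. This proves points (c) and (d) of Definition~\ref{def.weak}.

\smallskip\noindent
\textit{Step 3. The variational inequality.} Take the notation of Definition~\ref{def.weak}(g). We have $w\in H^1((0,X_*)\times(0,T))$ and $\pt_tw-w''=g$. For almost every $t$, we have $w'(X_*,t)=0$, $w'(0,t)=q(t)$ and $w(0,t)=\rho(0,t)$. Therefore, by~\eqref{P.bord},
\[
\int_0^{X_*}\big[(\pt_tw-g)(w-\eta)+w'(w-\eta)'\big]\,dx=-q(t)\,\big(\rho(0,t)-\eta(0,t)\big)\le0.
\]
Write $(w-\eta)\,\pt_tw=\pt_t(w^2/2-\eta w)+w\,\pt_t\eta$, multiply by $\phi\ge0$ and integrate by parts in time. The result is~\eqref{VI}, so $(\rho,X)$ is a weak solution.

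\smallskip\noindent
\textit{Step 4. The Gibbs energy.} Since $f$ is smooth on $I$, we may use~\eqref{transport} with $H=f(\rho)+\ros$ and~\eqref{ibp} with $\zeta=f'(\rho(t))$. We find that $\psi\in H^1(0,T)$ and
\[
\dot\psi=-\int_0^{X(t)}\frac{(\rho')^2}\rho\,dx-q\,f'(\rho(0,t))+\dot X\,\big(f(b)-bf'(b)+\ros\big).
\]
By~\eqref{P.bord} and $f'(\rho_\pm)=\pm\theta$, we have $q\,f'(\rho(0,t))=\theta|q|$. The last term equals $\dot X(\ros-b)=-\lambda\dot X^2$. This is~\eqref{dissip}. Hence $\psi$ is nonincreasing, and $\psi(0)=\PSI(\rho^0,X^0)$. Points (c) and (d) of the theorem follow, and the proof is complete.\qed

\end{document}
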